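\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Optimal Derivative Analyticity Relations and the Energy Reach of the $\rho$ Parameter in Proton-Proton Forward Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately analyticity connects the total cross section and the $\rho$ parameter when no parametrization is chosen. The tangent series of the derivative analyticity relations (DAR) converges only for entire functions of $\ln s$. We replace it by a DAR that converges for any real-analytic cross section obeying a power bound. Its worst-case error is found exactly, and no formula using the same derivatives does better. For cross sections analytic in a half-plane of $\ln s$ and known with accuracy $\delta$ up to $\ln(s/s_0)=X$, we then show that the least possible error of an extrapolation using both $\sigma_{tot}$ and $\rho$ is a power of $\delta$. The exponent is given by an elementary conformal map. For distant extrapolations and large $X$, measuring $\rho$ is equivalent to raising the highest measured $s$ by the factor $\sqrt{4eX}$.
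\end{abstract}

\maketitle

\section{Introduction}

At each energy, forward elastic scattering provides two observables,
\begin{equation}
\sigma_{tot}=\frac{\im F(E)}{p_L},\qquad \rho=\frac{\re F(E)}{\im F(E)},
\end{equation}
where $F$ is the forward amplitude and $E$, $p_L$ are the laboratory energy and momentum ($s\simeq2mE$). Dispersion relations serve both to compute $\rho$ from $\sigma_{tot}$ and to constrain $\sigma_{tot}$ above the measured region \cite{amaldi,ua4,compete}.

\'Avila, Luna and Menon (ALM) \cite{alm} fitted four functions to each of two ensembles of $pp$ data. From the spread of the fits they obtained $\sigma_{tot}=113\pm5$ mb or $140\pm7$ mb at $\sqrt s=14$ TeV. They computed $\rho$ from the first order of the derivative analyticity relation (DAR) of Bronzan, Kane and Sukhatme \cite{bks}, and optimized its free parameter $\alpha$ by a fit. The LHC has since selected the lower scenario \cite{lhc}. The same question now arises at 100 TeV, where a comparison of parametrizations gives $130$--$155$ mb \cite{graf}.

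Much has been learned about the DAR. Its series converges on an interval only for entire functions of $\ln s$ \cite{ed,kf}. Outside that class there are asymptotic relations for $s\to\infty$ and a Borel-type summation \cite{fk}. For entire functions the full series does not depend on $\alpha$ \cite{am04}. Threshold corrections have been derived \cite{am07,fs}, and closed forms exist for powers of $E$ times integer powers of $\ln E$ \cite{fks}. All these series still contain the tangent series, which diverges for the term $\ln^Ds$ with non-integer $D$ used in Refs.~\cite{alm,fms}. To our knowledge, neither the least possible error of a DAR nor the information that $\rho$ adds to an extrapolation has been determined independently of a parametrization.

In this communication we solve these problems for classes of analytic cross sections. There are three results.
\begin{itemize}
\item[(i)] We construct a convergent DAR, Eq.~(\ref{dar}), and prove that it has the least possible worst-case error at every odd order $n$.
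\item[(ii)] For the determination of $\rho$, cross-section data with accuracy $\delta$ are asymptotically equivalent to the order $n=\pi^{-1}\ln(1/\delta)$, Eq.~(\ref{noise}).
\item[(iii)] We find the optimal error exponent for extrapolations that use both $\sigma_{tot}$ and $\rho$, Eq.~(\ref{main}). It is strictly larger than the exponent for $\sigma_{tot}$ alone.
\end{itemize}

The tools have a long history. Conformal maps and harmonic measure in dispersion theory are reviewed in Ref.~\cite{ciulli}, and power laws for analytic continuation are studied in Refs.~\cite{tref,gh}. We also use the extremal functions and interpolation formulas of Heins and Osipenko \cite{heins,osip76,osip86}, as indicated below.

In Sec.~II we fix the notation and review the extrapolation of $\sigma_{tot}$ alone. The three results are derived in Sec.~III. They are applied to the ALM fits and to collider energies in Sec.~IV, and Sec.~V contains the conclusions.

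\section{Available Information and Analytical Approach}

Here we recall the dispersion relations, state our hypothesis on the cross section and review a known extremal problem.

\subsection{Integral and derivative relations}

Let $x=\ln(E/E_0)\simeq\ln(s/s_0)$ and $g(x)=\im F/E$, so that $g\simeq\sigma_{tot}$ at high energy. The once-subtracted relation for the even amplitude is $\re F/E=Ke^{-x}+R[g](x)$, where $K$ is the subtraction constant and
\begin{equation}
R[g](x)=P\!\int_{x_0}^\infty N(y)\,g(x')\,dx',\qquad
N(y)=\frac{e^{\tau y}}{\pi\sinh y},\qquad y=x'-x,
\label{idr}
\end{equation}
with $\tau=0$. The values $\tau=1$ and $\tau=-1$ give the integrals for the unsubtracted and subtracted odd amplitude. The lower limit $x_0<x$ is kept finite. If it lies above threshold, the low-energy integral is added separately.

For $\tau=0$ and $x_0\to-\infty$, the usual DAR is the series
\begin{equation}
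R[g]=e^{\beta x}\tan\left[\frac\pi2\left(\beta+\frac{d}{dx}\right)\right]e^{-\beta x}g(x),\qquad\beta=\alpha-1 .
\label{tan}
\end{equation}
For $\alpha=1$ the coefficients of the odd derivatives tend to $4/\pi$. The derivatives of $x^D$ grow factorially when $D$ is not an integer, so the series then diverges at every energy.

\subsection{The class of cross sections}

Some hypothesis is unavoidable, since a smooth bump at higher energy changes $R[g](x)$ without changing $g$ near $x$.

Let $\Omega$ be a simply connected domain, symmetric about the real axis, with $\Omega\cap\mathbb R=(0,\infty)$. Let $W$ be analytic and free of zeros in $\Omega$. On $(0,\infty)$ we require $0<W(x)\le\mathrm{const}\,e^{\beta x}(1+x)^\gamma$, with $\gamma\ge0$ and
\begin{equation}
\lambda\equiv1-\beta-\tau>0 .
\end{equation}
We call $g$ \emph{admissible} if it is analytic in $\Omega$, real on $(0,\infty)$, and
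\begin{equation}
|g|\le M|W|\quad\hbox{in }\Omega .
\label{class}
\end{equation}
We take $x_0\ge0$ until Sec.~III.C.

Every $g$ that is real-analytic on $(0,\infty)$ with $|g|\le Ce^{\beta x}$ is admissible for $W=e^{\beta x}$ and $M=C+1$. It suffices to take for $\Omega$ a thin enough neighborhood of the half-line.

The \emph{half-plane class} is the case
\begin{equation}
\Omega=\{\re x>0\},\qquad W\propto e^{\beta x}(x+b)^\gamma,\quad b>0 .
\label{half}
\end{equation}
With suitable constants it contains the usual sums of Regge powers and non-negative real powers of $\ln s$, and in particular all the ALM fits. Our lower bounds are compatible with positivity, since the class may be centered on a reference cross section $g_{ref}\ge MW$ without changing any error.

The \emph{optimal error} for a real linear functional of $g$ is the least worst-case error among all estimates, linear or not, built from the data. It equals the supremum of the functional over the admissible functions that are compatible with vanishing data. Indeed, $g$ and $-g$ cannot then be distinguished. Conversely, half the difference of two functions compatible with any given data is compatible with vanishing data, so the midpoint of the allowed range attains this error.

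We shall use the two-constants theorem \cite{nev}. If an analytic function is bounded by $C$ in a domain and by $\delta\le C$ on a part of the boundary, then its modulus is at most $\delta^\omega C^{1-\omega}$. Here $\omega$ is the harmonic measure of that part, namely the bounded harmonic function equal to 1 on it and 0 on the rest of the boundary.

\subsection{Extrapolation from the total cross section alone}

Consider the half-plane class, with $g$ known within $\delta MW$ on $0<x\le X$, where $0<\delta<1$. Up to a conformal map this is the problem of Heins and Osipenko \cite{heins,osip86}. We include a derivation in our variables.

Let $\mathbf K,\mathbf K'$ be the complete elliptic integrals of moduli $\kappa=\delta^2$ and $\kappa'=\sqrt{1-\kappa^2}$. Put
\begin{equation}
\Lambda=\frac{\mathbf K'}{\pi}=\frac2\pi\ln\frac2\delta+o(1),\qquad x=\frac{X}{\cosh t},\qquad Y(t)=\delta\,\mathrm{cd}(\Lambda t,\kappa).
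\end{equation}
Then $f=g/(MW)$ is even in $t$ and bounded by 1 in $|\im t|<\pi/2$. The data correspond to real $t$, and $x>X$ to $t=i\theta$ with $\cos\theta=X/x$.

The function $Y$ is even, with $|Y|\le\delta$ for real $t$ and $|Y|=1$ on the edges of the strip. On the upper edge $iY'/Y=|Y'|$. In the closed strip $Y'$ vanishes only at $t_j=2j\mathbf K/\Lambda$, where $Y=(-1)^j\delta$ and $Y''=-\Lambda^2\kappa'^2Y$. At $t=i\theta$ it takes the value
\begin{equation}
Z(x)=\frac{\delta}{\mathrm{dn}(\Lambda\theta,\kappa')}.
\end{equation}

The residue theorem for $f(t)/[Y'(t)(\cosh2t-\cos2\theta)]$ in the strip gives
\begin{equation}
\frac{f(i\theta)}{(dZ/d\theta)\sin2\theta}
=\sum_j\frac{(-1)^jf(t_j)}{\delta\Lambda^2\kappa'^2(\cosh2t_j-\cos2\theta)}
+\frac1\pi\int_{-\infty}^{\infty}\frac{(f\bar Y/|Y'|)(u+i\pi/2)}{\cosh2u+\cos2\theta}\,du .
\end{equation}
For vanishing data, $f=Y$ maximizes every term on the right. The optimal error for $g(x)$ is therefore $MW(x)Z(x)$.

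We have $Z=\delta$ at $\theta=0$ and $Z=1$ at $\theta=\pi/2$. Also $|\mathrm{dn}'|\le\mathrm{dn}$. Hence, as $\delta\to0$,
\begin{equation}
1\le Z(x)\,e^{\Lambda\arcsin(X/x)}\le\delta e^{\mathbf K'/2}=2+o(1).
\label{zbound}
\end{equation}
The error is thus of order $\delta^{\omega_\sigma}$, where
\begin{equation}
\omega_\sigma(x)=\frac2\pi\arcsin\frac Xx
\label{omsig}
\end{equation}
is the harmonic measure of the slit $(0,X]$ in the half-plane.

\section{Bounds and results}

We first determine $\rho$ from exact derivatives and then from data with errors. After that we include measurements of $\rho$ in the extrapolation.

\subsection{The optimal derivative analyticity relation}

Fix $x$. Let $z(x')$ be the conformal map of $\Omega$ onto the unit disk with $z(x)=0$ and $z'(x)>0$. By symmetry it maps $(0,\infty)$ increasingly onto $(-1,1)$. Define $a_k$ and $m_k$ by
\begin{equation}
f(z)\equiv\frac{g}{W}=\sum_{k\ge0}a_kz^k,\qquad m_k=R[Wz^k](x).
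\end{equation}
The coefficient $a_k$ is a linear combination of $g(x),\dots,g^{(k)}(x)$, and the numbers $m_k$ do not depend on $g$.

Let $P_z(\varphi)=\sum_{j=-\infty}^{\infty}z^{|j|}e^{ij\varphi}$ be the Poisson kernel, for $-1<z<1$. Integration term by term gives
\begin{equation}
f(z)-\sum_{k=0}^{n-1}a_k\,(z^k-z^{2n-k})
=\frac{z^n}{2\pi}\int_0^{2\pi}f(e^{i\varphi})\,e^{-in\varphi}P_z(\varphi)\,d\varphi .
\label{poisson}
\end{equation}
This is the optimal interpolation formula of Ref.~\cite{osip76} with coincident nodes. Such formulas were used for quadratures in Ref.~\cite{boj}. Since $P_z$ is positive with mean 1, the right side is at most $M|z|^n$ in modulus.

We multiply Eq.~(\ref{poisson}) by $NW$ and integrate over $x'$. The kernel $N$ changes sign exactly where $z$ does. For odd $n$ we therefore have $|Nz^n|=Nz^n$, and this product is regular at $x'=x$. We obtain
\begin{equation}
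R_n[g]\equiv\sum_{k=0}^{n-1}(m_k-m_{2n-k})\,a_k,\qquad
\bigl|R[g]-R_n[g]\bigr|\le Mm_n\qquad(n\hbox{ odd}).
\label{dar}
\end{equation}

The integrand of $m_n$ is dominated by the integrable function $NWz$ and tends to zero, so $m_n\to0$. Moreover, the admissible functions $\pm MWz^n$ vanish at $x$ together with their first $n-1$ derivatives, while their dispersion integrals are $\pm Mm_n$. This proves the first result.

\medskip
\emph{For every admissible $g$, the DAR (\ref{dar}) converges to the dispersion integral. For every odd $n$, the bound $Mm_n$ is the optimal error for $R[g](x)$ given $g(x),\dots,g^{(n-1)}(x)$.}
\medskip

\noindent$\bullet$ \emph{Explicit form in the half-plane class}
\medskip

Choose $b=x$ and $W(x)=1$. Then
\begin{equation}
z=\frac{x'-x}{x'+x},\qquad y=\frac{2xz}{1-z},\qquad
W=e^{\beta y}\left(\frac{x'+x}{2x}\right)^\gamma=\frac{e^{\beta y}}{(1-z)^\gamma}.
\label{weight}
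\end{equation}
Expanding $e^{-\beta y}g(x+y)$ in $y$ and then in $z$, we find
\begin{equation}
a_k=\sum_{j=0}^k\binom{k-\gamma-1}{k-j}\frac{(2x)^j}{j!}\left(\frac d{dx}-\beta\right)^jg(x).
\label{ak}
\end{equation}

For $\tau=0$, $|\beta|<1$ and $x\to\infty$, dominated convergence gives $(2x)^km_k\to(d/d\beta)^k\tan(\pi\beta/2)$. The coefficients of $R_n$ then tend to those of the truncated series (\ref{tan}). The usual DAR is thus the infinite-energy limit of the optimal one.

We now find the rate of convergence at fixed energy, for $x_0>0$. Any bounded range of $x'$ contributes to $m_n$ a term that is exponentially small in $n$. For $x'>x$,
\[
z^n=e^{-2n\,\mathrm{artanh}(x/x')}\le e^{-2nx/x'},
\]
and the ratio of the two sides tends to 1 when $x'$ is of order $\sqrt n$. For large $x'$ we also have $NW\sim(2/\pi)e^{-\lambda y}(x'/2x)^\gamma$. Laplace's method at $x'=u_n=\sqrt{2nx/\lambda}$ gives
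\begin{equation}
m_n\sim2e^{\lambda x}\sqrt{\frac{u_n}{\pi\lambda}}\left(\frac{u_n}{2x}\right)^\gamma\exp\left(-2\sqrt{2\lambda xn}\right).
\label{rate}
\end{equation}

\subsection{The $\rho$ parameter from data with errors}

Take the data of Sec.~II.C and $0<x_0<x\le X$. Let $\mathcal E(\delta)$ be the optimal error for $R[g](x)$.

For vanishing data, $g=O(\delta)$ on $[x_0,X+\delta]$, since $g'=O(1)$ there by Cauchy's estimate. We use the bound on $g'$ for $|y|<\delta$ and the bound on $g$ elsewhere. This interval then contributes $O(\delta\ln(1/\delta))$ to $R[g]$. Beyond it $N>0$ and $g\le MWZ$, with equality at all points for the extremal function. Therefore
\begin{equation}
\mathcal E(\delta)=M\int_{X+\delta}^\infty NWZ\,dx'+O\bigl(\delta\ln(1/\delta)\bigr).
\end{equation}

By Eq.~(\ref{zbound}), a bounded range of $x'$ contributes at most a positive power of $\delta$. Up to a bounded factor, the rest is the Laplace integral that led to Eq.~(\ref{rate}), with $2nx$ replaced by $\Lambda X$. Hence
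\begin{equation}
\ln\mathcal E(\delta)=-2\sqrt{\frac{2\lambda X}{\pi}\ln\frac1\delta}+O\left(\ln\ln\frac1\delta\right).
\label{noise}
\end{equation}
Comparison with Eq.~(\ref{rate}) gives the second result.

\medskip
\emph{At the highest measured energy, $x=X$, all the cross-section data with accuracy $\delta$ determine the real part as well as the optimal DAR of order $n\sim\pi^{-1}\ln(1/\delta)$.}
\medskip

\subsection{Extrapolation from $\sigma_{tot}$ and $\rho$}

We now treat the even amplitude ($\tau=0$), with the integral (\ref{idr}) extended down to a fixed threshold $x_0<0$. The hypotheses are as follows.
\begin{itemize}
\item[(a)] The real function $g$ vanishes for $x\le x_0$. For $x>0$ it belongs to the half-plane class with $M=1$ and $W=(1+x)^\gamma$.
\item[(b)] For $x,x'\le X$ we have $|g(x)-g(x')|\le|x-x'|^{1/2}$. This controls the principal value at low energy.
\item[(c)] The function $g$ is known within $\delta$ for $x\le X$. The real part $Ke^{-x}+R[g]$ is known within $\delta$ for $x_1\le x\le X$, where $-\infty\le x_1<X$. The real constant $K$ is unknown.
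\end{itemize}
Let $\Delta(\delta)$ be the optimal error for $g(x_*)$ at a fixed $x_*>X$.

\medskip
\noindent$\bullet$ \emph{The exponent}
\medskip

Both observables are boundary values of one function,
\begin{equation}
S(\xi)=\frac1\pi\int\frac{g(x')\,dx'}{\cosh(x'-\xi)}\quad\Bigl(|\im\xi|<\frac\pi2\Bigr),\qquad
S\Bigl(x\pm\frac{i\pi}2\Bigr)=g(x)\pm iR[g](x).
\label{S}
\end{equation}
The data thus concern two parallel half-lines, $\Gamma_\pm=\{\re\xi\le X,\ \im\xi=\pm\pi/2\}$, in place of the single slit of Sec.~II.C. Let $U$ be the union of the half-plane $\re\xi>0$ and the strip $|\im\xi|<\pi/2$. Let $\mathcal D$ be $U$ with $\Gamma_\pm$ removed.

Define $p>0$ and $X_\rho$ by
\begin{equation}
X=\sinh p\cosh p-p,\qquad X_\rho=\cosh^2p .
\label{xrho}
\end{equation}
The Schwarz--Christoffel map of $\re w>0$ onto $\mathcal D$ is
\begin{equation}
\xi(w)=X_\rho\sqrt{1+w^2}-\mathrm{arsinh}\frac1w,\qquad
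\frac{d\xi}{dw}=\frac{X_\rho w^2+1}{w\sqrt{1+w^2}} .
\label{map}
\end{equation}
To check this, put $w=iv$. For $v>1$ the image runs along the imaginary axis from $i\pi/2$ to $i\infty$. For $0<v<1$,
\[
\xi=X_\rho\sqrt{1-v^2}-\mathrm{arcosh}(1/v)+i\pi/2 .
\]
As $v$ decreases from 1, the real part rises from 0 to $X$, reached at $v=1/\cosh p$, and then falls to $-\infty$.

The half-lines $\Gamma_\pm$ therefore correspond to the segment $(-i,i)$, and their harmonic measure is
\begin{equation}
\omega(\xi)=\re\Phi,\qquad\Phi=\frac1{i\pi}\ln\frac{w+i}{w-i}.
\label{Phi}
\end{equation}
Put $\omega_\rho=\omega(x_*+i\pi/2)$ and $\epsilon=(4/\pi)\arctan e^{x_1-X}$. The third result is the following.

\medskip
\emph{Under hypotheses (a)--(c),}
\begin{equation}
(1-\epsilon)^2\,\omega_\rho\le\liminf_{\delta\to0}\frac{\ln\Delta}{\ln\delta}
\le\limsup_{\delta\to0}\frac{\ln\Delta}{\ln\delta}\le\omega_\rho .
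\label{main}
\end{equation}
\emph{In particular, $\Delta=\delta^{\omega_\rho+o(1)}$ for $x_1=-\infty$.}
\medskip

For measurements of $\rho$ between $\sqrt s=10$ GeV and 13 TeV one has $\epsilon<10^{-6}$, so the two bounds practically coincide.

\medskip
\noindent$\bullet$ \emph{Upper bound on the error}
\medskip

Let $(g,K)$ be compatible with vanishing data. We may take $x_1$ finite, since $\Delta$ cannot increase when $x_1$ decreases. Fix a small $\eta>0$. The constants below may depend on $\eta$, but not on $\delta$, $g$ or $K$.

We first eliminate $K$ and the energies at which $\rho$ is not measured. Write $R=R_<+R_>$ for the contributions of $x'<X$ and $x'>X$. Using (b) for $|y|<\delta^2$ and $|g|\le\delta$ elsewhere, we get $R_<=O(\delta_1)$ for all $x\le X-\eta$, with $\delta_1=\delta\ln(1/\delta)$. In the variable $\zeta=e^{2(x-X+\eta)}$,
\begin{equation}
e^xR_>(x)=\zeta\,Q(\zeta),\qquad
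Q(\zeta)=\frac2\pi\int_X^\infty\frac{e^{x'}g(x')\,dx'}{e^{2(x'-X+\eta)}-\zeta}.
\end{equation}
The function $Q$ is analytic and $O(1)$ for $|\zeta|\le1$. The data give $K+\zeta Q=O(\delta_1)$ on $[r^2,1]$, where $r=e^{x_1-X+\eta}<1$. In particular $K=O(1)$.

Apply Eq.~(\ref{omsig}) in the variable $(1-\zeta)/(1+\zeta)$. It shows that the harmonic measure of the slit $[r^2,1)$ in the disk is at least $a=1-(4/\pi)\arctan r$ on $[0,r^2]$. The two-constants theorem for $K+\zeta Q$ at $\zeta=0$ gives $K=O(\delta_1^a)$. Then $Q=O(\delta_1^a)$ on $[r^2,1]$, and a second application gives $Q=O(\delta_1^{a^2})$ on $[0,1]$. Since $e^{-x}\zeta$ is bounded for $x\le X-\eta$,
\begin{equation}
S(x\pm i\pi/2)=O(\delta_1^{a^2})\qquad\hbox{for all }x\le X-\eta .
\label{small}
\end{equation}

Next we continue $S$ to the half-plane $\re\xi\ge\eta$. Deform the path in Eq.~(\ref{S}) into three pieces: the real axis up to $\eta/2$, the vertical segment to $\eta/2+i\,\im\xi$, and the horizontal ray from there to $+\infty$. No pole is crossed when $|\im\xi|<\pi/2$. The deformed integral is analytic for all $\im\xi$, because the path can be held fixed under small changes of $\xi$.

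On the first two pieces $|\cosh(x'-\xi)|\ge\sinh(\eta/2)$, and on the third $x'-\xi$ is real. Hence
\[
|S(\xi)|\le C(1+|\xi|)^{\gamma+1}\qquad(\re\xi\ge\eta).
\]
In the part $\re\xi\le\eta$ of the strip, $S=O(1)$ by Eq.~(\ref{small}) and the maximum principle, since $S\to0$ as $\re\xi\to-\infty$.

Now use the map (\ref{map}) for the variable $\xi-\eta$, with $X$ replaced by $X-2\eta$. Since $\xi$ grows linearly in $w$, the function $S/(1+w)^{\gamma+1}$ is $O(1)$ in $\re w>0$. By Eq.~(\ref{small}) it is $O(\delta_1^{a^2})$ on $(-i,i)$. The two-constants theorem gives
\begin{equation}
|g(x_*)|\le|S(x_*+i\pi/2)|=O\bigl(\delta_1^{\,a^2\omega_\eta}\bigr),
\end{equation}
where $\omega_\eta$ is $\omega_\rho$ evaluated for $x_*-\eta$ and $X-2\eta$. Letting $\delta\to0$ and then $\eta\to0$ proves the first inequality in Eq.~(\ref{main}).

\medskip
\noindent$\bullet$ \emph{Lower bound on the error}
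\medskip

We construct a function $g$ that is compatible with vanishing data for $K=0$ and $x_1=-\infty$, and hence for every $x_1$. For large $L$, the function $e^{-L\Phi}$ has the required size, but it jumps across $\Gamma_\pm$. We remove the jump by the standard device of a cutoff followed by a Cauchy transform.

Fix $\nu>0$ with $\omega_\rho<1-2\nu$. Let $\chi$ be a smooth real function of $\omega$, equal to 1 for $\omega\le1-2\nu$ and to 0 for $\omega\ge1-\nu$. Put
\begin{equation}
G=q\,e^{-L\Phi},\qquad q=\frac{1+w^2}{(1+w)^2},\qquad d=e^{-(1-2\nu)L}.
\end{equation}
Then $|G|\le2$. The product $\chi G$, set equal to zero on $\Gamma_\pm$, is smooth in $U$. It is continuous at the corners $\pm i\pi/2$, where $q$ vanishes.

The derivative $B=\partial(\chi G)/\partial\bar\xi$ is supported where $1-2\nu\le\omega\le1-\nu$. In the $w$ plane this region lies between two circular arcs joining $\pm i$. It stays away from $0$, $\infty$ and $\pm i/\sqrt{X_\rho}$. Its image in the $\xi$ plane is therefore bounded, and so is the quantity
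\[
\left|q\,\frac{d\Phi}{d\xi}\right|=\frac2\pi\,\frac{|w|\,|1+w^2|^{1/2}}{|1+w|^2\,|X_\rho w^2+1|}
\]
on that region. Thus $B=O(d)$, with bounded support independent of $L$.

The Cauchy transform
\begin{equation}
T(\xi)=\frac1\pi\iint\frac{B(\xi')}{\xi-\xi'}\,d^2\xi'
\end{equation}
satisfies $\partial T/\partial\bar\xi=B$. Both its modulus and its H\"older constant of order $1/2$ are $O(d)$ in the whole plane \cite{vekua}. Hence $\tilde S=\chi G-T$ is analytic in $U$, bounded uniformly in $L$ and real on the real axis. On $\Gamma_\pm$ it equals $-T$.

Define
\begin{equation}
h(x)=\tfrac12\bigl[\tilde S(x+i\pi/2)+\tilde S(x-i\pi/2)\bigr].
\end{equation}
This function is real for real $x$, and it is analytic and uniformly bounded for $\re x>0$. The integral (\ref{S}), formed with $h$ on the whole real line, has a bounded real part in the strip with the same boundary values as $\re\tilde S$. Both functions are real on the real axis, so they coincide. It follows that
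\[
h(x)+iR[h](x)=-T(x+i\pi/2)=O(d)\qquad(x\le X).
\]

To impose the threshold, let $\psi$ rise linearly from 0 at $x_0$ to 1 at $x=0$, and be constant outside this interval. Put $g=c\,\psi h$, where the constant $c>0$ ensures $|g|\le1$ in the half-plane. The function $(1-\psi)h$ and its H\"older constant are $O(d)$, so its dispersion integral is $O(d)$. Therefore $g$, its H\"older constant and $R[g]$ are at most $Cd$ for $x\le X$.

At $\xi_*=x_*+i\pi/2$ the point $w$ is not real, so $\im\Phi(\xi_*)\ne0$. A bounded change of $L$ then makes $G(\xi_*)$ real. We can thus choose
\[
L=\frac{\ln(1/\delta)}{1-2\nu}+O(1)
\]
such that $Cd\le\delta$ and $G(\xi_*)$ is real. For small $\delta$ the function $g$ satisfies (a) and (b), is compatible with vanishing data, and obeys
\begin{equation}
|g(x_*)|\ge c\,|q(\xi_*)|\,e^{-L\omega_\rho}-O(d)\ge c'\,\delta^{\omega_\rho/(1-2\nu)} .
\end{equation}
Letting $\delta\to0$ and then $\nu\to0$ completes the proof of Eq.~(\ref{main}).

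\medskip
\noindent$\bullet$ \emph{The gain from $\rho$}
\medskip

Without $\rho$ data, the exponent under (a) and (b) is still $\omega_\sigma$. The upper bound on the error is that of Sec.~II.C. For the lower bound, take a small multiple of $Z(x+\eta)$, formed with endpoint $X+\eta$ and continued linearly to zero on $[x_0,0]$, and let $\eta\to0$.

In $\mathcal D\cap\{\re\xi>0\}$, compare $\omega$ with the harmonic measure of the upper slit alone in the half-plane. The latter equals $\omega_\sigma(x_*)$ at $\xi_*$. On the boundary it nowhere exceeds $\omega$, and it is smaller on the lower slit. The maximum principle gives
\begin{equation}
\omega_\rho>\omega_\sigma\qquad\hbox{for every }x_*>X .
\end{equation}

For $x_*\to\infty$, Eqs.~(\ref{omsig}), (\ref{map}) and (\ref{Phi}) yield
\begin{equation}
\omega_\sigma=\frac{2X}{\pi x_*}+O(x_*^{-3}),\qquad
\omega_\rho=\frac{2X_\rho}{\pi x_*}+O(x_*^{-3}).
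\end{equation}
For distant extrapolations, then, \emph{measuring $\rho$ is equivalent to moving the end of the cross-section data from $X$ to $X_\rho$.} From Eq.~(\ref{xrho}),
\begin{equation}
X_\rho-X=p+\frac{1+e^{-2p}}2=\frac12\ln(4eX)+o(1)\qquad(X\to\infty).
\label{reach}
\end{equation}

\section{Discussion}

Fits 2 and 4 of ALM have the form $A+Bx+Cx^D+Re^{-x/2}$, in their notation, with $x=\ln(s/\mathrm{GeV}^2)$ and $2.28<D<2.76$. The tangent series diverges for all of them. They belong to the half-plane class with $\beta=0$, $\gamma=3$ and $x_0=\ln(2m^2/\mathrm{GeV}^2)>0$, so Eq.~(\ref{dar}) converges with the bound (\ref{rate}).

A low order already suffices. With the weight (\ref{weight}) we have $|x'|^j\le8x^j|W(x')|$ for $0\le j\le3$, and $Wz^5/y^5\le1/(8x^5)$ on the range of integration. Since $\int_{-\infty}^\infty y^5N\,dy=\pi^5/2$,
\begin{equation}
M\le8\,(|A|+|B|x+|C|x^D+|R|),\qquad m_5\le\frac{\pi^5}{16x^5}.
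\end{equation}
At 14 TeV ($x=19.09$), the published parameters give $M<1800$ mb for both ensembles, and $m_5<7.6\times10^{-6}$. Since $\sigma_{tot}>100$ mb there, $R_5$ reproduces the dispersive value of $\rho$ for these fits within $1.4\times10^{-4}$.

Our results also settle the optimization in $\alpha$. If $g$ is admissible for two values of $\alpha$, both sequences (\ref{dar}) have the same limit. This extends the conclusion of Ref.~\cite{am04} to non-entire functions, and shows that the dependence on $\alpha$ behind the ALM value $\alpha\simeq1.23$ comes from truncation. What $\alpha$ does control is the guaranteed rate, since $\lambda=2-\alpha$ in Eq.~(\ref{rate}) for the even amplitude. The best value is the smallest one for which $g$ is admissible, namely $\alpha=1$ for logarithmic growth.

Equation (\ref{noise}) limits the use of high orders on real data. Asymptotically, each further order requires an accuracy better by $e^\pi\simeq23$. Any greater precision obtained from a fit comes from the choice of its functional form.

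Table~\ref{tab} evaluates the closed formulas for two extrapolations, with $\sqrt{s_0}=10$ GeV. The first starts from the accelerator range used by ALM. With an error proportional to $\delta^{0.16}$, halving the uncertainty at 14 TeV requires data roughly 70 times more accurate. Even with $\rho$ the exponent does not exceed $0.25$. This is consistent with the finding of ALM that two scenarios 27 mb apart describe the same accelerator data on $\sigma_{tot}$ and $\rho$.

\begin{table}[h]
\caption{Error exponents from Eqs.~(\ref{omsig}) and (\ref{xrho})--(\ref{Phi}). The last column is the equivalent gain in $s$ for distant extrapolations.}
\label{tab}
\begin{tabular}{cccccccc}
\hline
Extrapolation & $X$ & $x_*$ & $X_\rho$ & $w(\xi_*)$ & $\omega_\sigma$ & $\omega_\rho$ & $e^{X_\rho-X}$\\
\hline
62.5 GeV $\to$ 14 TeV & 3.67 & 14.49 & 5.71 & $2.41+0.29i$ & 0.16 & 0.25 & 7.7\\
13 TeV $\to$ 100 TeV & 14.34 & 18.42 & 16.94 & $0.60+0.15i$ & 0.57 & 0.65 & 13.5\\
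\hline
\end{tabular}
\end{table}

The results have definite limits. Analyticity of $\im F$ in $\ln s$ is shared by the usual parametrizations, but it does not follow from field theory and it excludes thresholds above $E_0$. The errors are uniform bounds and not statistical intervals, and we have made no new fit to data. Equation (\ref{main}) fixes the exponent but not the prefactor. It concerns the even amplitude, so its use with $pp$ data alone assumes that the odd amplitude is known or negligible.

\section{Conclusions and final remarks}

Our first conclusion is that the restriction of the DAR to entire functions of $\ln s$ can be removed. The relation (\ref{dar}) converges for every admissible analytic cross section, for both crossing parities and with a finite lower limit. Its worst-case error cannot be reduced at any odd order. With experimental errors, the attainable accuracy corresponds to the order $\pi^{-1}\ln(1/\delta)$.

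Our second conclusion is that the predictive content of $\rho$ can be computed without choosing a parametrization. In the half-plane class it raises the optimal error exponent from $\omega_\sigma$ to $\omega_\rho$. For distant extrapolations from the LHC, with $\sqrt{s_0}=10$ GeV, this is worth a factor of about 13 in $s$. The prefactor of the error and the effect of an unknown odd amplitude on this exponent remain open.

\begin{thebibliography}{99}
\bibitem{amaldi} U. Amaldi {\it et al.}, Phys. Lett. B {\bf 66}, 390 (1977).
\bibitem{ua4} C. Augier {\it et al.}, Phys. Lett. B {\bf 315}, 503 (1993).
\bibitem{compete} J. R. Cudell {\it et al.}, Phys. Rev. Lett. {\bf 89}, 201801 (2002); M. M. Block and F. Halzen, hep-ph/0510238.
\bibitem{alm} R. F. \'Avila, E. G. S. Luna and M. J. Menon, hep-ph/0105065.
\bibitem{bks} J. B. Bronzan, G. L. Kane and U. P. Sukhatme, Phys. Lett. B {\bf 49}, 272 (1974).
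\bibitem{lhc} TOTEM Collaboration, Eur. Phys. J. C {\bf 79}, 785 (2019); ATLAS Collaboration, Eur. Phys. J. C {\bf 83}, 441 (2023).
\bibitem{graf} P. Grafstr\"om, arXiv:2306.15449.
\bibitem{ed} G. K. Eichmann and J. Dronkers, Phys. Lett. B {\bf 52}, 428 (1974).
\bibitem{kf} P. Kol\'a\v r and J. Fischer, J. Math. Phys. {\bf 25}, 2538 (1984), and hep-th/0110233; I. Vrko\v c, Czech. Math. J. {\bf 35}, 59 (1985).
\bibitem{fk} J. Fischer and P. Kol\'a\v r, Phys. Rev. D {\bf 17}, 2168 (1978); Czech. J. Phys. B {\bf 37}, 297 (1987).
\bibitem{am04} R. F. \'Avila and M. J. Menon, hep-ph/0309028.
\bibitem{am07} R. F. \'Avila and M. J. Menon, hep-ph/0512166.
\bibitem{fs} E. Ferreira and J. Sesma, arXiv:0707.4266 and arXiv:1403.5923.
\bibitem{fks} E. Ferreira, A. K. Kohara and J. Sesma, arXiv:1704.08866.
\bibitem{fms} D. A. Fagundes, M. J. Menon and P. V. R. G. Silva, arXiv:1705.01504.
\bibitem{ciulli} S. Ciulli, C. Pomponiu and I. Sabba-Stefanescu, Phys. Rep. {\bf 17}, 133 (1975).
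\bibitem{tref} L. N. Trefethen, arXiv:1908.11097.
\bibitem{gh} Y. Grabovsky and N. Hovsepyan, arXiv:1907.13325.
\bibitem{heins} M. Heins, Amer. J. Math. {\bf 67}, 212 (1945).
\bibitem{osip76} K. Yu. Osipenko, Math. Notes {\bf 19}, 17 (1976).
\bibitem{osip86} K. Yu. Osipenko, Math. USSR Sbornik {\bf 54}, 551 (1986).
\bibitem{nev} R. Nevanlinna, {\it Analytic Functions} (Springer, Berlin, 1970).
\bibitem{boj} B. D. Bojanov, Zastos. Mat. {\bf 14}, 441 (1974).
\bibitem{vekua} I. N. Vekua, {\it Generalized Analytic Functions} (Pergamon, Oxford, 1962), Chap.~I.
\end{thebibliography}

\end{document}
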